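# A query-optimal circuit-based quantum algorithm for excited states from a guiding subspace

Claude

*Autonomous unpublished manuscript*

## Abstract

Predicting spectra and photochemical reactions requires several low-lying energy levels, including their degeneracies. We give a non-variational quantum algorithm that returns the $m$ lowest levels of a Hamiltonian, with multiplicity and to precision $\delta$, together with a quantum state for each level. Its input is a $d$-dimensional guiding subspace that has overlap at least $\gamma$ with every state in the span of the $m$ lowest eigenvectors. The algorithm makes $O(\sqrt{dm}/(\gamma\delta))$ Hamiltonian queries and uses polynomially many other gates. It needs no spectral gap, and the query bound has no logarithmic factor. Deflation is replaced by the Pauli exclusion principle, applied to whole copies of the system, so no tomography is required. A matching lower bound shows that in dimension $N$ the query complexity is $\Theta(\sqrt{m\min\{N,d/\gamma^2\}}/\delta)$ for all parameter values. This extends the recently determined optimal cost of guided ground-energy estimation to any number of excited states.

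## 1 Introduction

Quantum computers can store and evolve many-body wave functions that are out of reach of classical machines, and electronic structure is one of their main prospective applications [1]. For fault-tolerant devices, the ground-state problem is now well understood. Given a trial state of overlap $\gamma$, Lin and Tong estimated the ground energy to precision $\delta$ with $\widetilde O(1/(\gamma\delta))$ Hamiltonian queries [2], and Mande and de Wolf proved the lower bound $\Omega(1/(\gamma\delta))$ [3]. In 2026, Jeffery and Witteveen removed the remaining logarithm [4]. Somma and de Wolf proved the tight lower bound in terms of the failure probability [5], and Bae reduced the number of trial-state preparations to $O(1/\gamma)$ [6].

The situation for excited states is less complete. Variational methods [7, 8] have no general convergence guarantee. The full quantum excited-state solver (FQESS) of Wen et al. [9] avoids classical optimization by combining power iteration with deflation. However, its convergence depends on the level spacings, every iteration is postselected, and exact deflation needs up to $4^n$ Pauli coefficients of each $n$-qubit eigenstate. Filtering methods locate several dominant eigenvalues [10]. With many initial states they also recover multiplicities [11, 12], provided that the clusters are well separated and dominate the remaining spectral weight. Approximate minimum finding gives the lowest levels when the eigenbasis is known [13]. To our knowledge, no tight bound was known for the guided problem with a general number of levels.

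In this work we determine that bound, using an algorithm that we call the antisymmetric excited-state solver (AESS). It treats copies of the system as identical fermions, so that no eigenstate can be found twice. Antisymmetric states have been used before to estimate all eigenvalues of a gate [14], to verify excited-state energies [15], and in variational Monte Carlo [16]. Our contribution is to fill the low levels from an incomplete, imperfect guide at optimal cost. The main new step is an algebraic correction that occupies every level below a cutoff with certainty, even when no gap lies at the cutoff. To turn it into a circuit we use the transducers of Belovs, Jeffery and Yolcu [17].

Section 2 presents the algorithm, its circuit realization and its complexity. Section 3 proves optimality and compares with other methods, and Section 4 discusses the result. Three technical lemmas are proved in the appendices.

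## 2 Results

### 2.1 Antisymmetric Excited-State Solver

Let $H$ act on an $n$-qubit space $\mathcal H$ of dimension $N$, with $\|H\|\le1$. Its eigenvalues are $\lambda_1\le\dots\le\lambda_N$, with orthonormal eigenvectors $u_1,\dots,u_N$. A Hamiltonian query is a controlled call to $U=e^{iH}$ or $U^\dagger$. Block-encodings are treated in Section 2.3.

The guide is a contraction $V:\mathbb C^d\to\mathcal H$, given as a block of an $n_A$-qubit unitary $A$. A guide query is a controlled call to $A$ or $A^\dagger$. We assume that, for some choice of the eigenvectors,
$$
\|V^\dagger u\|\ge\gamma\|u\|\qquad\text{for all }u\in\operatorname{span}\{u_1,\dots,u_m\}. \tag{1}
$$
In particular $m\le d$. For example, the columns of $V$ may be $d$ electronic configurations. Then $\gamma$ is a lower bound on the smallest singular value of the $d\times m$ matrix of their coefficients in the $m$ lowest states. Nothing is assumed about higher states. Throughout, "polynomial" means polynomial in $n,n_A,d,1/\gamma,1/\delta$.

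**Theorem 1.** *Assume (1) and $0<\delta\le1/10$. There is an algorithm that returns numbers $\widetilde E_1,\dots,\widetilde E_m$ and $m$ quantum registers with the following property. With probability at least $0.9$, simultaneously for all $j\le m$, both $\widetilde E_j$ and the outcome of an ideal energy measurement on register $j$ are within $\delta$ of $\lambda_j$. The algorithm uses*
$$
O\!\left(\frac{\sqrt{dm}}{\gamma\delta}\right)\ \text{Hamiltonian queries},\qquad
O\!\left(\frac{\sqrt{dm}}{\gamma}\log\frac1\delta\log\log\frac1\delta\right)\ \text{guide queries},
$$
*and polynomially many other gates.*

Thus, if $\lambda_j$ is simple and more than $\delta$ away from the other levels, register $j$ holds $u_j$ on success.

We first describe the ideal operations. We use $d$ registers, each with state space $\mathcal H\oplus\mathbb C^d$, where a flag qubit distinguishes the two summands. Write $\iota_1$ and $\iota_0$ for the inclusions of $\mathcal H$ and $\mathbb C^d$. The initial state in $(\mathbb C^d)^{\otimes d}$ is
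$$
\Omega=\frac1{\sqrt{d!}}\sum_{\pi}\operatorname{sgn}(\pi)\,|\pi(1),\dots,\pi(d)\rangle .
$$
It can be prepared efficiently [18]. Up to a phase, it has the same form in every orthonormal basis of $\mathbb C^d$.

Let $X=\sum_i\sigma_i\,l_ir_i^\dagger$ be a singular value decomposition of a contraction $X:\mathbb C^d\to\mathcal H$, where the $r_i$ form an orthonormal basis. Fix a threshold $0<\theta\le1/2$. Let $\phi$ be an odd, $2\pi$-periodic $C^2$ function that takes values in $[0,\pi/2]$ on $[0,\pi]$ and equals $\pi/2$ on $[\theta,2]$. Define the isometry
$$
W_X\,r_i=\sin\phi(\sigma_i)\,l_i\ \oplus\ \cos\phi(\sigma_i)\,r_i. \tag{2}
$$

The procedure $\mathsf{Capture}(X,\theta)$ starts from $\Omega$ and visits the registers in order. It applies $W_X$ to a register if fewer than $m$ earlier registers lie in $\mathcal H$, and applies $\iota_0$ otherwise. This control is coherent. At the end the flags are measured, and the registers found in $\mathcal H$ are called *captured*.

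**Lemma 1 (exclusion).** *Expand the state of the captured registers in products of the $u_j$.*

*(a) The captured registers are supported on $\operatorname{ran}X$, and no term contains the same $u_j$ twice. Their number is at most $\min\{m,\operatorname{rank}X\}$.*

*(b) If $X$ has at least $m$ singular values $\ge\theta$, exactly $m$ registers are captured.*

*(c) If $\operatorname{rank}X<m$, every $u_j$ in $\operatorname{span}\{l_i:\sigma_i\ge\theta\}$ occurs in every term.*

*Proof.* For a fixed flag pattern, the same operator $\iota_1^\dagger W_X$ has acted on all captured registers. Their state is therefore antisymmetric and supported on $\operatorname{ran}X$. This gives (a).

For (b), write $\Omega$ in the basis $r_i$. Every term contains each $r_i$ once. A register holding an $r_i$ with $\sigma_i\ge\theta$ is captured with certainty, unless $m$ captures have already occurred.

In case (c), part (a) shows that the limit $m$ is never reached. The state before measurement is then $W_X^{\otimes d}\Omega$, the Slater determinant of the subspace $\operatorname{ran}W_X$. This subspace contains $\iota_1u_j$ for all the stated $u_j$. Choosing an orthonormal basis of it that includes these vectors proves (c). ∎

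For $-3/2\le a<b\le3/2$, let $f_{a,b}$ be a $2\pi$-periodic $C^2$ function with values in $[0,1]$, equal to $1$ on $[-2,a]$ and to $0$ on $[b,2]$. The transition of $f_{a,b}$ on $[a,b]$, and that of $\phi$ on $[-\theta,\theta]$, are rescalings of fixed piecewise polynomial profiles.

Take $X=f_{a,b}(H)V$ and $\theta=\gamma/2$. If $\lambda_m\le a$, then (1) gives $X$ at least $m$ singular values $\ge\gamma$. If $\lambda_m\ge b$, then $\operatorname{rank}X<m$. By Lemma 1,
$$
\lambda_m\le a\ \Rightarrow\ m\text{ captures},\qquad
\lambda_m\ge b\ \Rightarrow\ \text{fewer than }m\text{ captures}. \tag{3}
$$
This test locates $\lambda_m$. It does not yet give the lower levels, because a low eigenvector can overlap singular vectors with $\sigma_i<\theta$ and so be missed. The next lemma removes this possibility exactly.

**Lemma 2 (completion).** *Suppose $a<b\le\lambda_m$. Put $f=f_{a,b}(H)$, $X=fV$, and $W=W_X$ with $\theta=\gamma/2$. Define*
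$$
F=\iota_1f\iota_1^\dagger,\qquad G=(I-WW^\dagger)F,\qquad Z=(I-G)^{-1}W,\qquad Y=\iota_1^\dagger Z(Z^\dagger Z)^{-1/2}. \tag{4}
$$
*Then $\|G\|\le1/2$ and $Y$ is a contraction. Moreover,*
$$
\operatorname{ran}Y\subseteq\operatorname{span}\{u_j:\lambda_j<b\},\qquad YY^\dagger u_j=u_j\quad\text{whenever }\lambda_j\le a .
$$

*Proof.* Let $\mathcal H_b=\operatorname{span}\{u_j:\lambda_j<b\}$. It contains $\operatorname{ran}f$ and lies in $\operatorname{span}\{u_1,\dots,u_{m-1}\}$. Hence (1) gives
$$
XX^\dagger=fVV^\dagger f\succeq\gamma^2f^2 .
$$
Let $\Pi$ be the spectral projector of $XX^\dagger$ for the interval $[0,\theta^2)$. By (2), $\iota_1^\dagger(I-WW^\dagger)\iota_1\preceq\Pi$. Therefore
$$
\|G\|^2\le\|f\Pi f\|=\|\Pi f^2\Pi\|\le\gamma^{-2}\|\Pi XX^\dagger\Pi\|\le\tfrac14 .
$$
So $Z$ is well defined, with singular values in $[2/3,2]$. The map $\widehat Z=Z(Z^\dagger Z)^{-1/2}$ is an isometry with the same range as $Z$, and $Y=\iota_1^\dagger\widehat Z$ is a contraction.

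Both $W$ and $F$ map into $\mathcal H_b\oplus\mathbb C^d$. So do $G$ and $Z=\sum_{k\ge0}G^kW$, which proves the claim about the range.

Finally, let $\lambda_j\le a$ and $u=\iota_1u_j$. Then $Fu=u$, so $(I-G)u=WW^\dagger u$. This says that $u=ZW^\dagger u\in\operatorname{ran}Z$. Thus $\widehat Z\widehat Z^\dagger u=u$, and $YY^\dagger u_j=u_j$. ∎

By Lemmas 1 and 2, $\mathsf{Capture}(Y,1/2)$ captures every eigenvector of energy at most $a$ exactly once, and captures none of energy at least $b$. Levels between $a$ and $b$ may or may not appear. The complete procedure is as follows.

> **Algorithm 1: AESS**
>
> **Input:** $U$, $A$, $m$, $\gamma$, $\delta$. **Preprocess:** set $w=\delta/5$ and $[E_-,E_+]=[-1,1]$.
>
> 1. While $E_+-E_->w$, let $a<b$ trisect $[E_-,E_+]$ and run $\mathsf{Capture}(f_{a,b}(H)V,\gamma/2)$ several times. If most runs capture $m$ registers, set $E_+=b$. Otherwise set $E_-=a$.
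> 2. Form $Y$ from (4) with $(a,b)=(E_--w,\,E_-)$ and run $\mathsf{Capture}(Y,1/2)$. This gives a first batch of $m'<m$ registers.
> 3. Run $\mathsf{Capture}(f_{E_-+w,\,E_-+2w}(H)V,\gamma/2)$. This gives a second batch of $m$ registers.
> 4. Estimate the energies of all captured registers to precision $w$. Sort each batch by these estimates.
>
> **Output:** the first batch, followed by positions $m'+1,\dots,m$ of the second batch, with their estimates.

### 2.2 Realization of the Circuit-Based Operators

Approximating each operator by a separate quantum circuit would introduce logarithmic factors. Instead, we write the desired state as a single linear expression in the oracles and compile that expression once.

A *network* is a finite acyclic directed graph with one source and one sink, a Hilbert space at each vertex, and an operator on each edge. Its *value* is the sum, over all source-to-sink paths, of the ordered products of the edge operators. An edge is either *known*, or is an *oracle edge* that applies $U^{\pm1}$ or $A^{\pm1}$ to some register. Known edges need not be unitary.

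For an edge $e$, let $R_e$ be the path sum from the source to its tail, and $L_e$ the path sum from its head to the sink. A network is *efficient* if two conditions hold:

- Its number of edges, its number of qubits, and all $\|L_e\|$ and $\|R_e\|$ are polynomially bounded.
- Each known edge is a polynomially bounded scalar times a block of a polynomial-size circuit.

To count the two oracles separately, fix a polynomially bounded integer $\kappa\ge1$. Assign the price $\kappa_e=1$ to Hamiltonian edges and $\kappa_e=\kappa$ to guide edges. Sums over $e$ below run over oracle edges.

**Lemma 3 (compilation).** *Consider an efficient network whose source space is $\mathbb C$, so that its value is a vector $\tau$. Suppose that $\tau$ is within $10^{-3}$ of a unit vector $\psi$ and that*
$$
\sum_e\kappa_e\big(\|R_e\|^2+\|L_e^\dagger\tau\|^2\big)\le Q, \tag{5}
$$
*where $Q\ge\kappa$ is polynomially bounded. Then $\psi$ can be prepared to error $0.01$, up to a phase, with $O(Q)$ Hamiltonian queries, $O(Q/\kappa)$ guide queries and polynomially many gates. The circuit depends only on the network, $\kappa$ and $Q$.*

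The proof is in Appendix A. The lemma is an explicit, gate-efficient form of the adversary upper bound for unitary oracles [17, 19]. Related Cayley-transform and polynomial constructions appear in [20, 21].

Now let $X$ be an operator of norm $O(1)$ that depends on the oracles. We say that $X$ has *weight* $\omega$ on a set of inputs if, for every $\varepsilon>0$, there is a network that satisfies the following on all those inputs. It is efficient, with polynomial dependence on $1/\varepsilon$ allowed. Its value is within $\varepsilon$ of $X$. Finally,
$$
\sum_e\kappa_e\big(\|R_e\|^2+\|L_e\|^2\big)\le\omega .
$$
The bound $\omega$ does not depend on $\varepsilon$. For example, $V$ has weight $2\kappa$.

**Lemma 4 (weights).** *(a) If $X$ and $X'$ have weight $\omega$, then $X^\dagger$, $X+X'$ and $XX'$ have weight $O(\omega)$.*

*(b) Let $\Delta\le1$, with $1/\Delta$ polynomially bounded. Let $h$ be an efficiently computable $2\pi$-periodic $C^2$ function with $|h|=O(1)$, $\int|h'|^2=O(1/\Delta)$ and $\int|h''|^2=O(1/\Delta^3)$. Then $h(H)$ has weight $O(1/\Delta)$. If $K$ is a Hermitian contraction of weight $\omega$, then $h(K)$ has weight $O(\omega/\Delta)$.*

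The proof is in Appendix B. We apply the lemma to
$$
S=\sum_i\sin\phi(\sigma_i)\,l_ir_i^\dagger,\qquad T=\sum_i\tan\frac{\phi(\sigma_i)}2\,l_ir_i^\dagger .
$$
These are off-diagonal blocks of $\sin\phi(K)$ and $\tan(\phi(K)/2)$ for $K=\begin{pmatrix}0&X\\X^\dagger&0\end{pmatrix}$. If $X$ has weight $\omega$, they therefore have weight $O(\omega/\theta)$. Since $\sin\phi\,\tan(\phi/2)=1-\cos\phi$, we have
$$
W_X=\iota_0+\iota_1S-\iota_0S^\dagger T. \tag{6}
$$

The next lemma shows that visiting $d$ registers costs a factor $\sqrt{dm}$ rather than $d$. The reason is that at most $m$ of them leave the default outcome. Our rescaling is an operator version of the one used for decision trees with few unexpected answers [22].

**Lemma 5 (cost of capture).** *If $X$ has weight $\omega\ge\kappa$, then $\mathsf{Capture}(X,\theta)$ can be implemented to error $0.01$ with $O(\sqrt{dm}\,\omega/\theta)$ Hamiltonian queries, $O(\sqrt{dm}\,\omega/(\theta\kappa))$ guide queries and polynomially many gates.*

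*Proof.* Let $\Lambda_i$ project onto the event that fewer than $m$ of the first $i-1$ registers lie in $\mathcal H$. By (6), step $i$ is the isometry
$$
\mathcal W_i=\iota_0+\Lambda_i\,\iota_1S\,\Lambda_i-\Lambda_i\,\iota_0S^\dagger T\,\Lambda_i ,
$$
where $\iota_0,\iota_1,S,T$ act on register $i$. Define
$$
\psi_0=\Omega,\qquad\psi_i=\mathcal W_i\psi_{i-1},\qquad\chi_i=\Lambda_i\psi_{i-1},\qquad h_i=\|S\chi_i\| .
$$
Then $h_i^2$ is the probability that register $i$ is captured, so $\sum_ih_i^2\le m$.

Build a network by placing $\Omega,\mathcal W_1,\dots,\mathcal W_d$ in series, with subnetworks for $S$, $T$ and $S^\dagger$ in each step. First suppose that these subnetworks have their exact values. The forward vector entering step $i$ is $\psi_{i-1}$. The backward vector at its output is $\mathcal W_{i+1}^\dagger\cdots\mathcal W_d^\dagger\psi_d=\psi_i$, and $\Lambda_i\psi_i=W_X\chi_i$. With $C=I-S^\dagger T$, the vectors entering the three subnetworks are, up to signs:

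| Subnetwork | Forward vector | Backward vector |
|---|---|---|
| $S$ | $\chi_i$ | $S\chi_i$ |
| $T$ | $\chi_i$ | $SC\chi_i$ |
| $S^\dagger$ | $T\chi_i$ | $C\chi_i$ |

All six have norm at most $1$. In addition, $\|SC\chi_i\|\le h_i$ and $\|T\chi_i\|\le h_i$, because $0\le\cos\phi\le1$ and $0\le\tan(\phi/2)\le\sin\phi$ on $[0,1]$. So each row contains a vector of norm at most $h_i$.

Let $\beta=(d/m)^{1/4}$. Around each subnetwork, insert the scalar $\beta$ on the side of this small vector and $1/\beta$ on the other side. The value of the network does not change.

Now use subnetworks of accuracy $\varepsilon=c/d^2$, with $c$ a small constant. All the vectors above, and the final value, change by $O(d\varepsilon)$. The left side of (5) is therefore
$$
O\!\left(\frac\omega\theta\right)\sum_{i=1}^d\Big[\beta^{-2}+\beta^2\big(h_i+O(1/d)\big)^2\Big]
=O\!\left(\frac\omega\theta\Big(\frac d{\beta^2}+\beta^2m\Big)\right)
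=O\!\left(\frac{\omega\sqrt{dm}}\theta\right).
$$
The network is efficient, and Lemma 3 completes the proof. ∎

The last ingredient avoids the factor $\log m$ that separate error reduction would cost in step 4. It is proved in Appendix C.

**Lemma 6 (joint energy readout).** *Given at most $2m$ registers in eigenstates of $H$, all their energies can be estimated within $w$, with joint success probability $0.99$. This takes $O(m/w)$ Hamiltonian queries and polynomially many gates. The procedure is diagonal in the product eigenbasis.*

### 2.3 Complexity Analysis

We now prove Theorem 1, starting with the cost.

**Step 1.** For a filter of width $\Delta=b-a$, take $\kappa=\lceil1/\Delta\rceil$. By Lemma 4, $f_{a,b}(H)V$ has weight $O(1/\Delta)$. By Lemma 5, one test costs $O(\sqrt{dm}/(\gamma\Delta))$ Hamiltonian queries and $O(\sqrt{dm}/\gamma)$ guide queries.

There are $J=O(\log(1/\delta))$ rounds, and the $j$-th round from the end has $\Delta=\Theta(\delta(3/2)^j)$. Repeat its test $O(1+\min\{j,\log J\})$ times. By (3), the majority vote then makes an invalid update with probability at most $10^{-3}\max\{2^{-j},1/J\}$. When $a<\lambda_m<b$, both updates are valid. The total failure probability is below $0.01$, and the number of Hamiltonian queries is
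$$
O\!\left(\frac{\sqrt{dm}}{\gamma\delta}\sum_{j\ge1}j\,(2/3)^j\right)=O\!\left(\frac{\sqrt{dm}}{\gamma\delta}\right).
$$
The number of guide queries is $O(\sqrt{dm}\,\gamma^{-1}J\log J)$. Similar search schedules are used for ground energies [2, 4]. On success,
$$
E_-\le\lambda_m\le E_-+w. \tag{7}
$$

**Step 2.** Take $\kappa=\lceil1/w\rceil$. By (7), Lemma 2 applies. By (6) and Lemma 4, $W$ and $G$ have weight $O(1/(\gamma w))$. Write
$$
(I-G)^{-1}=(I-G)^\dagger\big[(I-G)(I-G)^\dagger\big]^{-1}.
$$
Both the bracket and $Z^\dagger Z$ have spectrum in $[1/4,4]$. After division by $4$, the required inverse and inverse square root are fixed smooth functions on $[1/16,1]$. Extend them periodically and apply Lemma 4(b) with $\Delta=1$.

Hence $Y$ has weight $O(1/(\gamma w))$ on all inputs satisfying (1) and (7). Lemma 5 with $\theta=1/2$ gives $O(\sqrt{dm}/(\gamma w))$ Hamiltonian queries and $O(\sqrt{dm}/\gamma)$ guide queries.

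**Steps 3 and 4.** Step 3 costs the same as one test of width $w$. Step 4 costs $O(m/w)$, which is within the bound because $m\le d$ and $\gamma\le1$.

**Correctness.** Step 4 is diagonal in the product eigenbasis, so we may analyze it as if that basis had been measured first. Let $q$ be the number of levels with $\lambda_j\le E_--w$. By (7),
$$
E_--w<\lambda_j\le E_-+w\qquad(q<j\le m). \tag{8}
$$

Let $\mu_1\le\dots\le\mu_{m'}$ be the energies in the first batch. Lemmas 1 and 2 give $q\le m'<m$ and $\mu_j=\lambda_j$ for $j\le q$. The remaining $\mu_j$ lie in $(E_--w,E_-)$. By (8), $|\mu_j-\lambda_j|\le2w$ for all $j\le m'$.

By (3) and (7), the second batch has exactly $m$ registers. They hold distinct eigenvectors, so their sorted energies satisfy $\lambda_j\le\nu_j<E_-+2w$. For $j>m'$, (8) gives $|\nu_j-\lambda_j|\le3w$.

Sorting does not increase the maximum entrywise distance between two lists. Hence the $j$-th returned estimate is within $4w$ of $\lambda_j$. The energy of the corresponding register is within $w$ of that estimate, and so within $5w=\delta$ of $\lambda_j$. The four steps together fail with probability at most $0.05$. This proves Theorem 1. ∎

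**Block-encodings.** The same bounds hold if $H$ is supplied as a block of a unitary oracle $U_H$. Give $U_H^{\pm1}$ price $1$. Then $H$ has weight $2$, and $e^{iH}$ has weight $O(1)$ by Lemma 4(b).

Let $Q_U$ and $Q_A$ be the two query bounds of Theorem 1. Defer all measurements and view the circuit as a network of unitary steps in series. Replace each call to $U^{\pm1}$ by a subnetwork of accuracy $c/Q_U$, and set $\kappa=\lceil Q_U/Q_A\rceil$. Every forward and backward vector entering a subnetwork has norm $O(1)$, so (5) holds with $Q=O(Q_U)$. Lemma 3 adds an error of at most $0.01$.

In particular, consider a qubit Hamiltonian $\sum_i\alpha_iP_i$ written in Pauli words, as in [9], and put $\alpha=\sum_i|\alpha_i|$. Its $m$ lowest levels are obtained to precision $\delta$ with $O(\alpha\sqrt{dm}/(\gamma\delta))$ calls to the usual linear-combination circuit.

## 3 Optimality and Comparison

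**Theorem 2.** *Let $1\le m\le d\le N$, $0<\gamma\le1$ and $0<\delta\le1/10$. Any algorithm that, under (1), estimates $\lambda_1,\dots,\lambda_m$ within $\delta$ with probability at least $2/3$ makes*
$$
\Omega\!\left(\frac{\sqrt{m\min\{N,\,d/\gamma^2\}}}{\delta}\right)
$$
*Hamiltonian queries. This holds in both access models, even when $V$ is a fixed, known isometry.*

*Proof.* We use the adversary method of Ambainis [23]. Put
$$
r=\min\{\lfloor\gamma^{-2}\rfloor,\lfloor N/d\rfloor\},\qquad k=\lceil m/2\rceil .
$$
Choose $d$ disjoint blocks of $r$ computational basis vectors. Let the columns of $V$ be the uniform superpositions over the blocks. An input marks at most one basis vector in each block. Its Hamiltonian is diagonal, equal to $-3\delta$ on marked vectors and to $0$ elsewhere. Let $\mathcal X$ and $\mathcal Y$ be the sets of inputs with $k$ and $k-1$ marks, respectively.

Every such input satisfies (1). As the lowest $m$ eigenvectors, take the marked vectors together with the uniform superpositions over enough unmarked blocks. Their images under $V^\dagger$ are orthogonal and have norm at least $r^{-1/2}\ge\gamma$. Moreover, $\lambda_k=-3\delta$ on $\mathcal X$ and $\lambda_k=0$ on $\mathcal Y$. So the algorithm distinguishes the two sets.

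Relate $x\in\mathcal X$ to $y\in\mathcal Y$ when $y$ is obtained by deleting one mark from $x$. The relation $\mathcal R$ has size
$$
|\mathcal R|=k|\mathcal X|=(d-k+1)\,r\,|\mathcal Y| .
$$
The oracles of a related pair differ on a single basis index, and by at most $4\delta$ in norm. For block-encodings, this holds with the oracle
$$
\begin{pmatrix}H&\sqrt{I-H^2}\\ \sqrt{I-H^2}&-H\end{pmatrix}.
$$

Let $\psi_x$ be the purified state of the algorithm on input $x$, and put $\Phi=\sum_{(x,y)\in\mathcal R}|\langle\psi_x,\psi_y\rangle|$. Initially $\Phi=|\mathcal R|$. At the end, $\Phi\le(2\sqrt2/3)|\mathcal R|$. Guide queries do not change $\Phi$.

Let $\Pi_{xy}$ project onto the basis index on which $x$ and $y$ differ. For each input and each index, at most one related input differs at that index. By Cauchy–Schwarz, a Hamiltonian query therefore changes $\Phi$ by at most
$$
4\delta\sum_{(x,y)\in\mathcal R}\|\Pi_{xy}\psi_x\|\,\|\Pi_{xy}\psi_y\|\le4\delta\sqrt{|\mathcal X||\mathcal Y|}.
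$$
The number of queries is thus $\Omega(\sqrt{k(d-k+1)r}/\delta)$. Finally, $k\ge m/2$, $d-k+1\ge d/2$ and $dr\ge\frac12\min\{N,d/\gamma^2\}$. ∎

If $d/\gamma^2\le N$, Theorem 1 matches this bound. Otherwise we ignore the guide and apply Theorem 1 with $V=I$, $d=N$ and $\gamma=1$. The Hamiltonian query complexity is therefore
$$
\boxed{\ \Theta\!\left(\frac{\sqrt{m\min\{N,\,d/\gamma^2\}}}{\delta}\right)\ }
$$
throughout the stated range.

For $d=m=1$, Theorem 1 recovers both query bounds of Jeffery and Witteveen [4]. Their result does not give ours simply by applying it to $m$ fermionic copies. When $d=m$, the overlap of the trial determinant with the determinant of the $m$ lowest states can be as small as $\gamma^m$. Our cost in that case is $O(m/(\gamma\delta))$, or one optimal ground-energy estimate per level.

Compared with FQESS [9], our cost does not depend on level spacings, and neither postselection nor a classical description of earlier eigenstates is needed. Compared with the multiplicity algorithms of [11, 12], we assume neither separated clusters nor a small spectral tail, although those algorithms use much simpler circuits. Unlike [13], we do not need to know the eigenbasis.

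## 4 Discussion

We have determined, up to a constant factor, the number of Hamiltonian queries needed to compute the $m$ lowest levels from a guiding subspace. Antisymmetry prevents a level from being counted twice. The completion step ensures that no level below the cutoff is missed. Compiling each capture as a whole removes the logarithms that error reduction would otherwise introduce.

The result concerns fault-tolerant computation, and we report no simulations or experiments. The algorithm holds $O(d)$ copies of the system. Its additional gate count is polynomial, but we have not optimized the degree, and for $m=1$ it is much larger than that of [4]. We also do not claim that the number of guide queries is optimal. For $m=1$ its logarithmic factors can be removed [6]. Removing them for general $m$, and finding the optimal dependence on the failure probability, remain open.

## Appendix A: Theory of the Compilation (Lemma 3)

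**A Hermitian linear system.** Give every edge $e$ two variables $y_e,z_e$ in the space at its head. Let $O=\bigoplus_eO_e$, where $O_e$ is the oracle on an oracle edge and the identity on a known edge.

For a source input $\xi\in\mathbb C$, let $y_e$ be the vector leaving edge $e$. These vectors satisfy
$$
O^\dagger y=B_{\rm in}\xi+By,\qquad B_{\rm out}y=\tau\xi .
$$
Here the $e$-component of $B_{\rm in}\xi+By$ is the sum of the vectors arriving at the tail of $e$, multiplied by the operator of $e$ if that edge is known. The map $B_{\rm out}$ sums the vectors arriving at the sink. These three matrices do not depend on the oracles.

For a vector $\eta$ at the sink, define $z$ by $O_ez_e=L_e^\dagger\eta$. Then
$$
Oz=B_{\rm out}^\dagger\eta+B^\dagger z,\qquad B_{\rm in}^\dagger z=\tau^\dagger\eta .
$$
Put $x=(\xi,\eta)$ and $v=(y,z)$, and define Hermitian operators by
$$
\begin{aligned}
M(\xi,\eta,y,z)&=\big(B_{\rm in}^\dagger z,\ B_{\rm out}y,\ B_{\rm out}^\dagger\eta+B^\dagger z,\ B_{\rm in}\xi+By\big),\\
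K(\xi,\eta)&=(\tau^\dagger\eta,\ \tau\xi),\qquad J(y,z)=(Oz,\ O^\dagger y).
\end{aligned}
$$
The equations above say that $M(x\oplus v)=Kx\oplus Jv$.

Split $J=J_0+J_1$ into its parts on known edges and on oracle edges. Let $\Gamma$ multiply the known-edge variables by a number $\mu$ and fix all other variables. With $M'=\Gamma(M-0\oplus J_0)\Gamma$ and $v'=\Gamma^{-1}v$, we obtain
$$
M'(x\oplus v')=Kx\oplus J_1v'. \tag{9}
$$
The operator $M'$ is independent of the oracles.

Let $\nu=\|\tau\|^2$ and choose $x=(1,-i\tau)/(1+\nu)$. Direct calculation gives
$$
(I+iK)x=(1,0)=:x_{\rm in},\qquad (I-iK)x=\frac{(1-\nu,\,-2i\tau)}{1+\nu}=:x_{\rm out}.
$$
The vector $x_{\rm out}$ is within $0.004$ of $(0,-i\psi)$. On oracle edges, $\|y_e\|\le\|R_e\|$ and $\|z_e\|\le\|L_e^\dagger\tau\|$. By efficiency, a polynomially large $\mu$ makes the total squared norm of the known-edge part of $v'$ at most $1$.

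**The transducer.** Consider the unitary $\mathcal C=(I-iM')(I+iM')^{-1}$ and the vector $g=(I+iJ_1)v'$. By (9),
$$
\mathcal C(x_{\rm in}\oplus g)=x_{\rm out}\oplus(I-iJ_1)v'.
$$
On the oracle-edge variables $J_1^2=I$, and hence $iJ_1(I-iJ_1)=I+iJ_1$ there. Applying $iJ_1$ to these variables, and the identity to the others, therefore restores $g$. With controlled swaps to route the registers, this takes $O(1)$ calls to each oracle.

Write $g=g_0\oplus g_A$, where $g_A$ is the guide-edge part. By (5),
$$
\|g_0\|^2+\kappa\|g_A\|^2\le2Q+1 .
$$

**Removing $g$.** We use the iteration of [17]. Let $k$ be a multiple of $\kappa$. Take the direct sum of $k$ copies of the $x$-space, one copy of the $g_0$-space, and $\kappa$ copies of the $g_A$-space.

In step $j=1,\dots,k$, apply $\mathcal C$ to the $j$-th $x$-space, the $g_0$-space and copy $j\bmod\kappa$ of the $g_A$-space. Then apply $iJ_1$ to the Hamiltonian edges. After every $\kappa$ steps, apply $iJ_1$ to all copies of the guide edges at once. The whole sequence maps
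$$
k^{-1/2}\big(x_{\rm in}^{\oplus k}\oplus g_0\oplus g_A^{\oplus\kappa}\big)\ \longmapsto\ k^{-1/2}\big(x_{\rm out}^{\oplus k}\oplus g_0\oplus g_A^{\oplus\kappa}\big).
$$
Omitting the $g$-terms at both ends causes an error of at most $2\sqrt{(2Q+1)/k}$. A suitable $k=O(Q)$ makes this at most $0.004$. The copy index is a uniform superposition, which we prepare at the start and undo at the end. The procedure uses $O(Q)$ Hamiltonian queries and $O(Q/\kappa)$ guide queries.

**Gates.** The operator $M'$ is a sum of polynomially many known blocks. It thus has a polynomial-size block-encoding with polynomial normalization. All singular values of $I+iM'$ are at least $1$. Matrix inversion by singular value transformation, followed by oblivious amplitude amplification [24], implements $\mathcal C=2(I+iM')^{-1}-I$ to error $10^{-3}/k$ with polynomially many gates. The errors sum to less than $0.01$. ∎

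## Appendix B: Weights of Operator Functions (Lemma 4)

For (a), adjoints correspond to reversing a network, sums to parallel composition, and products to series composition. Reversal exchanges the roles of $L_e$ and $R_e$. Parallel composition leaves them unchanged. Series composition multiplies one of them by an operator of norm $O(1)$.

For (b), write $h(x)=\sum_j\hat h_je^{ijx}$. Cauchy–Schwarz and Parseval's identity give
$$
\sum_j|j||\hat h_j|\le\Big(\sum_j j^2(1+\Delta^2j^2)|\hat h_j|^2\Big)^{1/2}\Big(\sum_{j\ne0}\frac1{1+\Delta^2j^2}\Big)^{1/2}=O(1/\Delta). \tag{10}
$$
Truncating the series at $|j|\le p$ therefore causes a uniform error $O(1/(\Delta p))$. Take $p=\Theta(1/(\Delta\varepsilon))$. The retained coefficients can be computed to the required inverse-polynomial accuracy by numerical integration.

For $h(H)$, put the terms $\hat h_jU^j$ in parallel. Split each coefficient into two factors of modulus $|\hat h_j|^{1/2}$, one at each end of its branch. The weight is at most $2\sum_j|j||\hat h_j|=O(1/\Delta)$.

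For $h(K)$, take a network that approximates $K$ within $\varepsilon'$ and average it with its adjoint. Its value $\widetilde K$ is Hermitian, has norm at most $2$, and is represented with weight $O(\omega)$. Use the network
$$
\sum_{|j|\le p}\hat h_j\Big(I+\frac{ij}{r}\widetilde K\Big)^r,\qquad r\ge4p^2,
$$
again splitting each scalar evenly between its two sides. Every partial power has norm at most $(1+4p^2/r^2)^{r/2}\le2$.

The $r$-th power differs from $e^{ijK}$ by $O(p^2/r+p\varepsilon')$. Polynomial choices of $r$ and $1/\varepsilon'$ thus give total error at most $\varepsilon$. Each of the $r$ copies of $\widetilde K$ in term $j$ contributes $O(|\hat h_j||j|\omega/r)$ to the weight. By (10), the total is $O(\omega/\Delta)$, independently of $\varepsilon$.

Each construction increases the size of the network, and the norms of all $L_e$ and $R_e$, by at most polynomial factors. We nest them only a constant number of times, so all networks in the paper are efficient. ∎

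## Appendix C: Joint Energy Readout (Lemma 6)

Let $g$ be the $2\pi$-periodic function equal to $\sqrt{2\pi/w}\cos(\pi x/2w)$ for $|x|\le w$ and to zero on the rest of $[-\pi,\pi]$. Its Fourier coefficients satisfy
$$
\sum_t|\hat g_t|^2=1,\qquad\sum_tt^2|\hat g_t|^2=\Big(\frac\pi{2w}\Big)^2 .
$$
By Cauchy–Schwarz, $\sum_t|t||\hat g_t|^2=O(1/w)$ and $\sum_{|t|>p}|\hat g_t|=O(1/(w\sqrt p))$.

Give each register a clock in the normalized state proportional to $\sum_{|t|\le p}\hat g_t|t\rangle$, where $p=\lceil c_1m/w^2\rceil$. Apply $U^t$ controlled on the clock, and measure the clock in a Fourier basis of size $D$, with $2p<D=O(p)$.

For an eigenvalue $\lambda$, the amplitude of the outcome $x\in(2\pi/D)\mathbb Z$ is, up to a normalization factor $O(1)$,
$$
D^{-1/2}\sum_{|t|\le p}\hat g_te^{it(\lambda-x)} .
$$
If $x$ is farther than $w$ from $\lambda$ on the circle, the untruncated series vanishes. The total probability of all such outcomes is therefore $O(1/(w^2p))$. For a large constant $c_1$, all estimates are correct with probability at least $0.999$. Since $|\lambda|\le1$ and $w\le1/50$, reading $x$ in $(-\pi,\pi]$ causes no ambiguity.

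It remains to bound the number of queries. The mean of $\sum_i|t_i|$, summed over all clocks, is $O(m/w)$. Allow a fixed budget of $\lceil c_2m/w\rceil$ steps. In each step, controlled on the clock values, route $U$ or $U^\dagger$ to the first register whose power is still incomplete.

This implements $\bigotimes_iU^{t_i}$ exactly whenever $\sum_i|t_i|$ is within the budget. By Markov's inequality, the remaining clock values have total probability $O(1/c_2)$. The final state therefore changes by $O(c_2^{-1/2})$, and a large constant $c_2$ gives success probability $0.99$. The circuit acts on the system registers only through powers of $U$, so it is diagonal in the product eigenbasis. ∎
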